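\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oss}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\newcommand{\he}{\boldsymbol{\eta}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
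\newcommand{\br}{\boldsymbol{r}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Mn}{\mathrm{M}^{\natural}}
\newcommand{\Ln}{\mathrm{L}^{\natural}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The density of value semigroups among good semigroups in $\mathbb{N}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend Kunz coordinates to good semigroups in $\N^d$ and use them to measure how many good semigroups come from curve singularities. For each multiplicity vector we find the exact order of growth of the number of value semigroups. We prove that they have density zero among good semigroups if and only if the branches can be divided into three groups, each of total multiplicity at least two. When only the genus is fixed, we prove that they have density zero for every $d\geq 4$.
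\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 20M14, 14H20, 13H10, 05B35.

\section{Introduction}

This article is about how often a good semigroup is the value semigroup of a curve. Good semigroups were introduced by Barucci, D'Anna and Fr\"oberg \cite{BDF}, who took as axioms three properties of the value semigroup of an algebroid curve with $d$ branches. For $d=1$ they are the numerical semigroups, and each of them is the value semigroup of a monomial curve. For $d=2$ there is already a good semigroup that comes from no curve \cite[Example 2.16]{BDF}, and understanding which good semigroups are value semigroups is a basic problem of the theory.

Much of the theory of value semigroups has since been derived from the axioms alone. This is the case for duality \cite{KST}, and for the Ap\'ery set, its levels and their relation with symmetry \cite{GMM1,GMM2}. The semigroups of plane curves are well understood \cite{delgado,BDF2,DDGMM}. To our knowledge, however, it was not known whether the good semigroups that are not value semigroups are rare or typical.

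We answer this question for each multiplicity vector $\e=(e_1,\ldots,e_d)$. Let $G_{\e}(g)$ be the number of local good semigroups with multiplicity vector $\e$ and genus at most $g$, and let $V_{\e}(g)$ be the number of value semigroups among them. Our first main result (Theorem \ref{thmvalue}) is that $V_{\e}(g)$ has exact order $g^{D(\e)}$, where
\[
D(\e)=\sum_{i=1}^d (e_i-1)+\sum_{i<j}e_ie_j .
\]
The second (Theorem \ref{thmmain}) is that $V_{\e}(g)/G_{\e}(g)$ stays bounded away from zero if and only if, up to the order of the branches,
\[
d\le 2,\qquad \e=(a,b,1),\qquad \e=(a,1,1,1),\qquad\text{or}\qquad \e=(1,1,1,1,1).
\]
For every other $\e$ the ratio is $O(1/g)$. In geometric terms, almost no good semigroup is a value semigroup as soon as a curve of multiplicity $\e$ is a union of three singular curves with no common branch. The smallest cases are three branches of multiplicity two and six smooth branches.

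Section 2 collects what we need about Hilbert functions of good semigroups and about discrete convexity.

In Section 3 we extend to several branches the coordinates that Kunz \cite{kunz} attached to the Ap\'ery set of a numerical semigroup, and which are the standard tool for counting with fixed multiplicity \cite{kaplan}. The Kunz cone is replaced by a finite union $\cK(\e)$ of cones, whose points are $\Mn$-convex functions in the sense of Murota \cite{murota}. We show that $G_{\e}(g)$ has order $g^{\dim \cK(\e)}$.

In Section 4 we count value semigroups. Their coordinates are determined by the orders of the minors of a matrix of power series, which can be normalized so as to have exactly $D(\e)$ free entries.

In Section 5 we decide for which $\e$ the dimension of $\cK(\e)$ exceeds $D(\e)$, and we deduce the result on the density.

In Section 6 we let the multiplicity vary and count by the genus alone, as was done for $d=2$ in \cite{MZ}. For $d\ge4$, the proportion of value semigroups over a given field is at most $\exp(-c\,g^{d-1})$.

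Several of our tools have a history in matroid theory and tropical geometry. Matroids have been attached to curve singularities in \cite{GN} and \cite{CG}. The convexity of orders of minors is the origin of valuated matroids \cite{DW}. In three homogeneous variables, which corresponds to two branches, it leads to hives \cite{speyer}, while in four variables there are discretely convex functions with no algebraic origin \cite{branden}. That such functions can depend on more parameters than the algebraic ones is known for valuated matroids \cite{HJJS}. On the unit cube they are, up to sign, the substitute valuations, for which Hajek \cite{hajek} studied the dimension and used sparse perturbations like those of Proposition \ref{propsparse}. Lemma \ref{lemorders} is a form of the dimension bound of Bieri and Groves \cite{BG}. Section 6 follows the strategy by which Nelson \cite{nelson}, building on Knuth \cite{knuth}, proved that almost all matroids are not representable.

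Our results are about proportions, and give no test for an individual semigroup. The questions we leave open are listed in Remark \ref{remopen}.

\section{Preliminaries}

We set $I=\{1,\ldots,d\}$ and order $\Z^d$ componentwise. We write $\bu_1,\ldots,\bu_d$ for the canonical basis, $\bu_0=\zero$ and $\one=(1,\ldots,1)$. For $\al,\be\in\Z^d$ we denote by $|\al|$ the sum of the coordinates, by $\al\wedge\be$ the componentwise minimum, by $\al*\be$ the componentwise product, and by $\al^+$ the positive part. For a function $h$ we put
\[
\partial_ih(\al)=h(\al+\bu_i)-h(\al),\qquad \partial_{ij}h=\partial_i\partial_jh .
\]
The notation $f(g)\asymp f'(g)$ means that, for large $g$, the ratio lies between two positive constants depending only on $\e$.

We call $E\subseteq\N^d$ a \emph{good set} if the following conditions hold.
\begin{itemize}
\item[(G1)] $E$ is closed under $\wedge$.
\item[(G2)] If $\al\ne\be$ are in $E$ and $\alpha_i=\beta_i$, there is $\he\in E$ with $\he\ge\al\wedge\be$, $\eta_i>\alpha_i$, and $\eta_j=\min(\alpha_j,\beta_j)$ whenever $\alpha_j\neq\beta_j$.
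\item[(G3)] $E$ contains $c\one+\N^d$ for some $c$.
\end{itemize}
A \emph{good semigroup} is a good set that is a submonoid of $\N^d$. It is \emph{local} if all its nonzero elements are $\geq\one$. In this case it has a least nonzero element $\e$, the \emph{multiplicity vector}.

Let $\K$ be an infinite field and $\Rb=\K[[t_1]]\times\cdots\times\K[[t_d]]$. We write $t^{\al}=(t_1^{\alpha_1},\ldots,t_d^{\alpha_d})$. An \emph{algebroid curve} over $\K$ is a local $\K$-subalgebra $R\subseteq\Rb$ containing $t^{c\one}\Rb$ for some $c$. Thus all branches have residue field $\K$, as is automatic when $\K$ is algebraically closed. The orders $(\ord z_1,\ldots,\ord z_d)$ of the non-zerodivisors $z\in R$ form the \emph{value semigroup} $v(R)$, which is a local good semigroup \cite{BDF}.

It is convenient to replace a good set by its Hilbert function. The function $h_E$ below is the distance function of \cite{danna,KST}. We include a proof because we also need the converse.

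\begin{definition}
A function $h:\Z^d\to\Z$ with $h(\zero)=0$ is \emph{admissible} if, for all $\al$ and $i$:
\begin{itemize}
\item[(H1)] $\partial_ih(\al)\in\{0,1\}$;
\item[(H2)] $\partial_ih(\al+\bu_j)\le\partial_ih(\al)$ for $j\neq i$;
\item[(H3)] $\partial_ih(\al)=0$ if $\alpha_i<0$, and $\partial_ih(\al)=1$ if $\alpha_i\ge c$, for some constant $c$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemhilbert}
There is a bijection $E\mapsto h_E$ from good sets to admissible functions, such that
\begin{equation}\label{eqincr}
\partial_ih_E(\al)=1\iff\text{there is }\be\in E\text{ with }\be\ge\al\text{ and }\beta_i=\alpha_i .
\end{equation}
Its inverse sends $h$ to $\{\al:\partial_ih(\al)=1\text{ for all }i\in I\}$.
\end{lemma}

\begin{proof}
Let $E$ be a good set, and let $\varepsilon_i(\al)$ be $1$ or $0$ according to whether the right side of \eqref{eqincr} holds. The $\varepsilon_i$ are the increments of a function provided that, for $i\ne j$,
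\[
\varepsilon_i(\al)-\varepsilon_i(\al+\bu_j)=\varepsilon_j(\al)-\varepsilon_j(\al+\bu_i).
\]
Both sides are $0$ or $1$. Suppose that the left side is $1$, and take $\be\in E$ with $\be\geq\al$ and $\beta_i=\alpha_i$. Then $\beta_j=\alpha_j$, so $\varepsilon_j(\al)=1$. If there were $\ga\in E$ with $\ga\ge\al+\bu_i$ and $\gamma_j=\alpha_j$, then (G2) applied to $\be$ and $\ga$ would give $\varepsilon_i(\al+\bu_j)=1$. Hence the right side is $1$, and by symmetry the two sides are equal. So $h_E$ exists. It is clearly admissible, and by (G1) we have $\al\in E$ if and only if all the $\varepsilon_i(\al)$ are $1$.

Conversely, let $h$ be admissible and define $E$ as in the statement. By (H3), $E\subseteq\N^d$ and (G3) holds. If $\partial_jh(\al)=0$, then for $i\neq j$ we have
\[
0\le\partial_ih(\al)-\partial_ih(\al+\bu_j)=\partial_jh(\al)-\partial_jh(\al+\bu_i)\le0 ,
\]
so moving from $\al$ to $\al+\bu_j$ does not change $\partial_ih$. By (H3), only finitely many such moves can be made in succession. We conclude that
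\begin{equation}\label{eqmove}
\text{for each $\al$ there is $\be\in E$ with $\be\ge\al$, and $\beta_i=\alpha_i$ whenever $\partial_ih(\al)=1$.}
\end{equation}
Together with (H2) this proves \eqref{eqincr}, and (G1) follows. For (G2), put $\ga=\al\wedge\be$. If $\alpha_j\ne\beta_j$, then $\partial_ih(\ga+\bu_j)=\partial_ih(\ga)=1$ by \eqref{eqincr}, and therefore $\partial_jh(\ga+\bu_i)=\partial_jh(\ga)=1$. Now apply \eqref{eqmove} to $\ga+\bu_i$.
\end{proof}

The function $|\al|-h_E(\al)$ is non-decreasing, and it is constant for $\al\ge c\one$. This constant is the \emph{genus} $g(E)$. We will often use that
\begin{equation}\label{eqgenus}
h_E(\al)=h_E(\al^+)\ge|\al^+|-g(E).
\end{equation}

For a subspace $\Lambda\subseteq\Rb$ containing some $t^{c\one}\Rb$, we put $h_\Lambda(\al)=\dim_\K\Lambda/(\Lambda\cap t^{\al}\Rb)$. If $R$ is an algebroid curve, the increments of $h_R$ satisfy \eqref{eqincr} with $E=v(R)$. Hence $h_{v(R)}=h_R$, and the genus of $v(R)$ is $\dim_\K\Rb/R$.

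The next lemma turns good sets into good semigroups.

\begin{lemma}\label{lemshift}
Let $\e\geq\one$ and $N\ge1$. Let $E$ be a good set such that $\zero\in E$, $\e+E\subseteq E$ and $N\e+\N^d\subseteq E$. Then
\[
S=\{\zero,\e,\ldots,(N-1)\e\}\cup(N\e+E)
\]
is a local good semigroup with multiplicity vector $\e$ and genus $N(|\e|-1)+g(E)$.
\end{lemma}

\begin{proof}
We have $\e+S\subseteq S$, and $(N\e+E)+(N\e+E)\subseteq2N\e+\N^d\subseteq N\e+E$. So $S$ is a monoid. Each $k\e$ with $k<N$ is comparable with all the other elements of $S$ and shares no coordinate with them, so $S$ inherits (G1)--(G3) from $E$. By \eqref{eqincr}, $h_S$ grows by exactly one from $k\e$ to $(k+1)\e$ for $0\le k<N$, and $h_S(N\e+\al)=N+h_E(\al)$ for $\al\geq\zero$. This gives the genus.
\end{proof}

We now recall two notions of discrete convexity. Let $B(\e)=\{\x\in\Z^d:\zero\le\x\le\e\}$.

\begin{definition}
A function $\nu:B(\e)\to\R$ is \emph{$\Mn$-convex} if
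\begin{equation}\label{eqM}
\nu(\x+\bu_i+\bu_j)+\nu(\x+\bu_k+\bu_l)\ \ge\ \min\left\{
\begin{array}{l}
\nu(\x+\bu_i+\bu_k)+\nu(\x+\bu_j+\bu_l),\\
\nu(\x+\bu_i+\bu_l)+\nu(\x+\bu_j+\bu_k)
\end{array}\right\}
\end{equation}
whenever $i,j,k,l\in\{0,\ldots,d\}$, $\{i,j\}\cap\{k,l\}=\emptyset$, and the two points on the left are in $B(\e)$. The four points on the right are then in $B(\e)$ too.

A function $F:\Z^d\to\Z$ is \emph{$\Ln$-convex} if $\partial_iF(\ba+\bu_j)\le\partial_iF(\ba)\le\partial_iF(\ba+\one)$ for all $\ba$, all $i\in I$ and all $j\in I\setminus\{i\}$.
\end{definition}

These are local forms of the usual definitions \cite[Theorems 6.4 and 7.1]{murota}. The \emph{conjugate} of a function $f$ is $f^\bullet(\ba)=\sup_{\x}\,(\langle\x,\ba\rangle-f(\x))$, where $\ba\in\Z^d$ and $\x$ runs over the points at which $f$ is defined and finite. We use the following case of Murota's conjugacy theorem \cite[Theorem 8.12]{murota}.

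\begin{theorem}\label{thmmurota}
If $\nu:B(\e)\to\Z$ is $\Mn$-convex, then $\nu^\bullet$ is $\Ln$-convex and $\nu^{\bullet\bullet}=\nu$. If $F:\Z^d\to\Z$ is $\Ln$-convex and $F^\bullet$ is finite exactly on $B(\e)$, then $F^\bullet$ is $\Mn$-convex and $F^{\bullet\bullet}=F$.
\end{theorem}

The conditions \eqref{eqM} are of two kinds. If $i=j$ or $k=l$, the two sums on the right coincide and \eqref{eqM} is a linear inequality. We call these the \emph{linear conditions}. If the four indexes are distinct, the conditions for their three pairings say that the least of three sums is attained at least twice. We call these the \emph{tie conditions}. The function
\begin{equation}\label{eqq}
\psi(\x)=x_1^2+\cdots+x_d^2+(x_1+\cdots+x_d)^2
\end{equation}
satisfies all the linear conditions strictly, and it gives the same value to the three sums of each tie condition.

\begin{lemma}\label{lempull}
Let $\pi:\{1,\ldots,d'\}\to I$ be surjective, and denote also by $\pi$ the linear map $\Z^{d'}\to\Z^d$ sending $\bu_p$ to $\bu_{\pi(p)}$. If $\pi(\e')=\e$ and $\nu$ is $\Mn$-convex on $B(\e)$, then $\nu\circ\pi$ is $\Mn$-convex on $B(\e')$.
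\end{lemma}

\begin{proof}
Put $\pi(0)=0$. If $\{\pi(i),\pi(j)\}$ and $\{\pi(k),\pi(l)\}$ are disjoint, we use \eqref{eqM} for $\nu$. Otherwise we may assume $\pi(i)=\pi(k)$. Then the second sum on the right of \eqref{eqM} is equal to the left side.
\end{proof}

\section{Kunz coordinates of good semigroups in $\N^d$}

In this section we attach an $\Mn$-convex function to each local good semigroup, and we use it to count good semigroups.

Let $\cM(\e)$ be the set of $\Mn$-convex functions on $B(\e)$, and let
\[
\cK(\e)=\{\nu\in\cM(\e):\nu(\zero)=\nu(\bu_1)=\cdots=\nu(\bu_d)=0\}.
\]
Both sets are finite unions of rational polyhedral cones. Adding an affine function does not affect \eqref{eqM}, so $\dim\cM(\e)=\dim\cK(\e)+d+1$. Our goal is the following theorem.

\begin{theorem}\label{thmgood}
For every $\e\geq\one$ we have $G_{\e}(g)\asymp g^{\dim\cK(\e)}$.
\end{theorem}

\begin{definition}
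Let $S$ be a local good semigroup with multiplicity vector $\e$. The \emph{Kunz function} of $S$ is
\[
\nu_S(\x)=\sup_{\ba\in\Z^d}\big(\langle\x,\ba\rangle-h_S(\ba*\e)\big),\qquad\x\in B(\e).
\]
\end{definition}

\begin{ex}
Let $d=1$ and let $\{k_ce+c:0\le c<e\}$ be the Ap\'ery set of $S$, so that the $k_c$ are its Kunz coordinates. Then $h_S(ae)=\sum_c\max(0,a-k_c)$. Hence $\nu_S(x)$ is the sum of the $x$ smallest Kunz coordinates.
\end{ex}

The next two lemmas show that Kunz functions lose only a bounded amount of information, and that there are about as many good semigroups as integer points of $\cK(\e)$.

\begin{lemma}\label{lemkunz}
The function $\nu_S$ is an integer point of $\cK(\e)$ and $\nu_S\le g(S)$. The number of semigroups $S$ with a given Kunz function is bounded in terms of $\e$.
\end{lemma}

\begin{proof}
For $\zero\le\br\le\e-\one$ put $F_{\br}(\ba)=h_S(\br+\ba*\e)$. Since $\e+S\subseteq S$, formula \eqref{eqincr} gives $\partial_ih_S(\al+\e)\ge\partial_ih_S(\al)$. Together with (H2), this shows that $F_{\br}$ is $\Ln$-convex.

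If $\x\in B(\e)$, then by \eqref{eqgenus}
\[
\langle\x,\ba\rangle-F_{\zero}(\ba)\le\langle\e,\ba^+\rangle-h_S(\ba^+*\e)\le g(S).
\]
If $x_j<0$ or $x_j>e_j$, the left side is unbounded on the multiples of $\bu_j$. Moreover $F_{\zero}\le F_{\br}\le F_{\zero}+|\e|$. So each $F_{\br}^\bullet$ is finite exactly on $B(\e)$, and there
\begin{equation}\label{eqnear}
\nu_S-|\e|\le F_{\br}^\bullet\le\nu_S .
\end{equation}

By Theorem \ref{thmmurota}, $\nu_S=F_{\zero}^\bullet$ is $\Mn$-convex. Clearly $\nu_S(\zero)=0$. Since $S$ contains $k\e$ for all $k\geq0$, we have $\partial_jh_S(ke_j\bu_j)=1$. Hence $F_{\zero}(\ba)\ge a_j$ for all $\ba$, and $\nu_S(\bu_j)=0$.

Finally, \eqref{eqnear} leaves a bounded number of possibilities for the integer valued functions $F_{\br}^\bullet$. By Theorem \ref{thmmurota} they determine the $F_{\br}$, hence $h_S$, hence $S$.
\end{proof}

The linear conditions with $k=l=0$ say that the increments of an $\Mn$-convex function are non-decreasing. So every $\nu\in\cK(\e)$ is non-decreasing, and $0\le\nu\le\nu(\e)$.

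\begin{lemma}\label{lemconverse}
Let $\nu$ be an integer point of $\cK(\e)$ and let $N\ge\max(1,\nu(\e))$. There is a good set $E$ satisfying the hypotheses of Lemma \ref{lemshift}, such that $g(E)=\nu(\e)$ and $h_E(\ba*\e)=\nu^\bullet(\ba)$ for all $\ba$.
\end{lemma}

\begin{proof}
Let $P$ be the set of pairs $(j,c)$ with $j\in I$ and $0\le c<e_j$, and let $\pi(j,c)=j$. By Lemma \ref{lempull}, $\nu\circ\pi$ is $\Mn$-convex on $\{0,1\}^P$. Hence
\[
F(\bb)=\max_{\y\in\{0,1\}^P}\big(\langle\y,\bb\rangle-\nu(\pi(\y))\big)
\]
is $\Ln$-convex on $\Z^P$, and its increments are $0$ or $1$. If $b_p\le0$, the maximum is attained at some $\y$ with $y_p=0$, because $\nu$ is non-decreasing. If $b_p\ge N$, it is attained at some $\y$ with $y_p=1$. Therefore $\partial_pF(\bb)=0$ for $b_p<0$, and $\partial_pF(\bb)=1$ for $b_p\ge N$.

For $\al\in\Z^d$ define $\bb(\al)\in\Z^P$ by $b_{(j,c)}=\lceil(\alpha_j-c)/e_j\rceil$, and put $h(\al)=F(\bb(\al))$. Increasing $\alpha_j$ by one changes a single coordinate of $\bb(\al)$. This is the coordinate $p=(j,c)$ with $c\equiv\alpha_j\pmod{e_j}$, which goes from $\lfloor\alpha_j/e_j\rfloor$ to the next integer. Thus $\partial_jh(\al)=\partial_pF(\bb(\al))$. It follows that $h$ is admissible, and that $\partial_jh(\al)=1$ for $\alpha_j\ge Ne_j$.

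Let $E$ be the good set with $h_E=h$. We have just seen that $N\e+\N^d\subseteq E$. Since $\nu(\bu_j)=0$, we have $\partial_jh(\zero)=1$ for all $j$, so $\zero\in E$. Since $\bb(\al+\e)=\bb(\al)+\one$ and $F$ is $\Ln$-convex, we have $\partial_jh(\al+\e)\ge\partial_jh(\al)$, so $\e+E\subseteq E$. For $\al=\ba*\e$ we have $b_{(j,c)}=a_j$ for all $c$, whence $h(\ba*\e)=\nu^\bullet(\ba)$. For large $\ba$ this equals $\langle\e,\ba\rangle-\nu(\e)$, so $g(E)=\nu(\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgood}]
Let $L(g)$ be the number of integer points $\nu\in\cK(\e)$ with $\nu(\e)\le g$. Since $0\le\nu\le\nu(\e)$ on $\cK(\e)$, it counts the integer points in the $g$-th dilate of a finite union of rational polytopes having the origin as a vertex. Hence $L(g)\asymp g^{\dim\cK(\e)}$.

By Lemma \ref{lemkunz}, $G_{\e}(g)=O(L(g))$. Now let $N=\lfloor g/|\e|\rfloor\geq1$. Lemmas \ref{lemconverse} and \ref{lemshift} attach to each $\nu$ with $\nu(\e)\le N$ a good semigroup with multiplicity vector $\e$ and genus at most $N|\e|\le g$. This semigroup determines $E$, hence $\nu^\bullet$, hence $\nu$. So $G_{\e}(g)\ge L(N)$.
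\end{proof}

\section{The number of value semigroups}

In the definition of $V_{\e}(g)$ we allow the field to depend on the semigroup. We want to prove the following theorem.

\begin{theorem}\label{thmvalue}
For every $\e\geq\one$ we have $V_{\e}(g)\asymp g^{D(\e)}$. The same holds if we count only the value semigroups of algebroid curves over any one infinite field.
\end{theorem}

The setting is the following. Put $n=|\e|$, let $s\in\Rb$ have order $\e$, and let $A=\K[[s]]$. Each $\K[[t_j]]$ is a free $A$-module of rank $e_j$, and we choose a basis for it. Let $\Lambda\subseteq\Rb$ be an $A$-submodule of finite codimension. A basis of $\Lambda$ is given by the rows of an $n\times n$ matrix $M$ over $A$, whose columns are divided into $d$ blocks of sizes $e_1,\ldots,e_d$.

For $\x\in B(\e)$, let $\mu(\x)$ be the least $s$-adic order of a minor of $M$ that uses $x_j$ columns of the $j$-th block for each $j$. In particular $\mu(\zero)=0$. The Laplace expansion of $\det M$ shows that
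\begin{equation}\label{eqmu}
0\le\mu(\x)\le\mu(\e)=\dim_\K\Rb/\Lambda .
\end{equation}

\begin{lemma}\label{lemminors}
For every $\ba\in\Z^d$ we have $h_\Lambda(\ba*\e)=\mu^\bullet(\ba)$.
\end{lemma}

\begin{proof}
Multiplying the $j$-th block of $M$ by $s^{-a_j}$, we obtain a matrix $M'$ expressing the basis of $\Lambda$ in a basis of $t^{\ba*\e}\Rb$. Let $s^{\lambda_1},\ldots,s^{\lambda_n}$ be its elementary divisors, with $\lambda_1\le\cdots\le\lambda_n$. Then
\[
h_\Lambda(\ba*\e)=\sum_p\max(0,-\lambda_p)=\max_{0\le k\le n}\big(-\lambda_1-\cdots-\lambda_k\big).
\]
The sum $\lambda_1+\cdots+\lambda_k$ is the least order of a $k\times k$ minor of $M'$, that is, the minimum of $\mu(\x)-\langle\x,\ba\rangle$ over $|\x|=k$.
\end{proof}

An algebroid curve with multiplicity vector $\e$ contains an element $s$ of order $\e$, and it is a $\K[[s]]$-module. We put its matrix in a normal form.

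\begin{lemma}\label{lemnormal}
If $\Lambda=R$ is an algebroid curve containing $s$, the bases can be chosen so that:
\begin{enumerate}
\item $M$ is block upper triangular, and its diagonal blocks are diagonal matrices;
\item the first row has an entry equal to $1$ in each of the $d$ blocks.
\end{enumerate}
Thus $M$ has one of finitely many shapes, in each of which all entries but $D(\e)$ are prescribed to be $0$ or $1$.
\end{lemma}

\begin{proof}
Let $P_j$ be the projection to $\K[[t_j]]$ of $\{z\in R:z_1=\cdots=z_{j-1}=0\}$. It is a submodule of full rank. So $\K[[t_j]]$ has a basis such that suitable multiples of its elements form a basis of $P_j$. For $j=1$ we can take $1$ as the first element of both bases, because $A\cdot1$ is a direct summand of $\K[[t_1]]$ contained in $P_1$.

We lift the bases of the $P_j$ to a basis of $R$ whose first element is $1$. This gives the first condition. Since $1\notin s\K[[t_j]]$, the first row has a unit in each block. Rescaling the corresponding basis element of $\K[[t_j]]$ makes this unit equal to $1$. The number of remaining entries is $n+\sum_{i<j}e_ie_j-d=D(\e)$.
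\end{proof}

\begin{lemma}\label{lemorders}
Let $f_1,\ldots,f_m\in\Z[T_1,\ldots,T_D]$. For a field $\K$ and $z\in\K[[s]]^D$, let $\omega_i$ be the order of $f_i(z)$ if $f_i(z)\neq0$, and $\omega_i=0$ otherwise. There is a finite set of subspaces of $\Q^m$, of dimension at most $D$ and independent of $\K$ and $z$, one of which contains $\omega=(\omega_1,\ldots,\omega_m)$.
\end{lemma}

\begin{proof}
Let $\delta$ bound the degrees of the $f_i$, and choose $C\geq1$ with $\binom{C+D+1}{D+1}>\binom{C\delta+D}{D}$. By counting dimensions, any $D+1$ of the $f_i$ satisfy a nonzero polynomial relation over $\K$ of degree at most $C$. If none of them vanishes at $z$, two different monomials of this relation have the same order at $z$. So the corresponding coordinates of $\omega$ satisfy a nonzero linear relation, with integer coefficients of absolute value at most $C$. This is also true if one of them vanishes at $z$.

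Let $W$ be the subspace defined by all the linear forms with integer coefficients in $[-C,C]$ that vanish at $\omega$. There are finitely many possibilities for $W$. Any $D+1$ coordinates are linearly dependent on $W$, so $\dim W\le D$.
\end{proof}

For the lower bound we construct curves in which all $D(\e)$ parameters can be read from the semigroup.

\begin{prop}\label{propcurves}
For every infinite field $\K$ and every $\ell\geq1$, there are at least $\ell^{D(\e)}$ value semigroups of algebroid curves over $\K$ with multiplicity vector $\e$ and genus at most $8n^7\ell$.
\end{prop}

\begin{proof}
Let $s=t^{\e}$. We index the columns by the pairs $(j,q)$ with $1\le q\le e_j$, where $(j,q)$ corresponds to the basis element $t_j^{q-1}$. Put $n_j=e_1+\cdots+e_{j-1}$, and for $1\le p\le n$ define
\[
w^0(p;j,q)=4n^3(q-1)+(p-1)(n+1-n_j-q).
\]

Given $\x\in B(\e)$, choose $x_j$ columns in the $j$-th block for each $j$, assign distinct rows to them, and add up the values of $w^0$. The second summands contribute less than $n^3$ in all. So the total can be minimal only if the columns are those with $q\le x_j$. The factors $n+1-n_j-q$ are positive, and they decrease strictly in the lexicographic order of $(j,q)$. By the rearrangement inequality, the minimum is attained only when
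\begin{equation}\label{eqassign}
\text{the column $(j,q)$ is assigned to the row $x_1+\cdots+x_{j-1}+q$.}
\end{equation}

Call the position $(p;j,q)$ \emph{allowed} if $q\le p\le n_j+q$. There are $\sum_je_j(n_j+1)=D(\e)+d$ allowed positions, and \eqref{eqassign} uses only these. Those in the first row are the $d$ positions $(1;j,1)$, where $w^0=0$.

Let $L=n\ell$ and $w=Lw^0+\xi$, where $\xi$ is zero in the first row and takes arbitrary values in $\{0,\ldots,\ell-1\}$ at the other $D(\e)$ allowed positions. Let $M$ have the entry $s^{w}$ at each allowed position, and zero elsewhere. Any $n$ values of $\xi$ have sum less than $L$. So \eqref{eqassign} is still the unique term of least order among all the minors that define $\mu(\x)$, and
\[
\mu(\x)=\sum_{j=1}^d\sum_{q=1}^{x_j}w(x_1+\cdots+x_{j-1}+q;\,j,q).
\]
Each value of $w$ at an allowed position is a difference $\mu(\x)-\mu(\x-\bu_j)$ with $x_{j+1}=\cdots=x_d=0$. Hence $\mu$ determines $\xi$.

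Let $\Lambda$ be spanned by the rows of $M$. We check that $h_\Lambda$ determines $\mu$. We can write
\[
\mu(\y)=2n^3L\sum_jy_j(y_j-1)+\theta(\y),\qquad0\le\theta(\y)<2n^3L .
\]
For $\ba=2n^3L(2\x-\one)$ we get
\[
\langle\y,\ba\rangle-\mu(\y)=2n^3L\sum_j\big(x_j^2-(y_j-x_j)^2\big)-\theta(\y),
\]
which is maximal at $\y=\x$. By Lemma \ref{lemminors}, $\mu(\x)=\langle\x,\ba\rangle-h_\Lambda(\ba*\e)$.

Now put $N=4n^5L$. Then $\mu(\e)\le N$, so $s^N\Rb\subseteq\Lambda$. The first row of $M$ is the element $1$. Therefore
\[
R=\K+\K s+\cdots+\K s^{N-1}+s^N\Lambda
\]
is an $A$-module containing $1$. It is a ring because $s^{2N}\Rb\subseteq s^N\Lambda$. So $R$ is an algebroid curve with multiplicity vector $\e$, and $\dim_\K\Rb/R\le2Nn=8n^7\ell$. Since $h_R(N\e+\al^+)=N+h_\Lambda(\al)$, the semigroup $v(R)$ determines $h_\Lambda$, and hence $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvalue}]
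The lower bound is Proposition \ref{propcurves}. For the upper bound, let $R$ have multiplicity vector $\e$ and genus at most $g$, and let $M$ be as in Lemma \ref{lemnormal}. For each of the finitely many shapes, the minors of $M$ are fixed integer polynomials in $D(\e)$ entries, and each $\mu(\x)$ is the order of one of them.

By Lemma \ref{lemorders}, $\mu$ lies in one of finitely many subspaces of $\Q^{B(\e)}$, of dimension at most $D(\e)$ and depending only on $\e$. By \eqref{eqmu} its values are integers in $[0,g]$, and each subspace contains at most $(g+1)^{D(\e)}$ such points. By Lemma \ref{lemminors}, $\mu$ determines the Kunz function of $v(R)$. By Lemma \ref{lemkunz}, this leaves a bounded number of possibilities for $v(R)$.
\end{proof}

\section{The density of value semigroups}

In this section we compare the two exponents. We say that $\e$ is \emph{threefold singular} if $I$ can be partitioned into three sets, on each of which the sum of the $e_j$ is at least $2$.

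Suppose that $\e$ has $k$ entries greater than $1$ and $r$ entries equal to $1$. Then $\e$ is threefold singular if and only if $k+\lfloor r/2\rfloor\ge3$. So, up to order, the vectors that are not threefold singular are those with $d\le2$, together with
\begin{equation}\label{eqlist}
(a,b,1),\qquad(a,1,1,1),\qquad(1,1,1,1,1)\qquad\qquad(a,b\ge1).
\end{equation}

\begin{theorem}\label{thmmain}
If $\e$ is threefold singular, then $V_{\e}(g)/G_{\e}(g)=O(1/g)$. Otherwise $V_{\e}(g)\asymp G_{\e}(g)$, even if we count only value semigroups over one infinite field.
\end{theorem}

Put
\[
\rho(\e)=D(\e)+d+1=1+|\e|+\sum_{i<j}e_ie_j .
\]
By Theorems \ref{thmgood} and \ref{thmvalue}, $V_{\e}(g)/G_{\e}(g)\asymp g^{\rho(\e)-\dim\cM(\e)}$. In particular $\dim\cM(\e)\ge\rho(\e)$, and we have to decide when equality holds.

A \emph{site} is a point $\x$ together with three distinct indexes $i,j,k\in I$, such that $\x$ and $\x+\bu_i+\bu_j+\bu_k$ are in $B(\e)$. The tie condition for the indexes $0,i,j,k$ says that the least of
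\begin{equation}\label{eqtie}
\partial_{ij}\nu(\x),\qquad\partial_{ik}\nu(\x),\qquad\partial_{jk}\nu(\x)
\end{equation}
is attained at least twice.

For $d=3$ there are no other tie conditions. There are then $e_1e_2e_3$ sites, and
\begin{equation}\label{eqcount}
|B(\e)|-e_1e_2e_3=\rho(\e).
\end{equation}
So the question is whether the equations imposed by the ties can be linearly dependent. To study this, we identify the functional $\nu\mapsto\nu(\x)$ with the monomial $X^{\x}=X_1^{x_1}X_2^{x_2}X_3^{x_3}$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, the equation $\partial_{ik}\nu(\x)=\partial_{jk}\nu(\x)$ then corresponds to $X^{\x}P_k$, where
\[
P_k=(X_k-1)(X_i-X_j).
\]
Setting $A_k=X_k+X_iX_j$, we have $P_k=A_j-A_i$. Therefore
\begin{equation}\label{eqsyz}
P_1+P_2+P_3=0,\qquad A_1P_1+A_2P_2+A_3P_3=0 .
\end{equation}

\begin{lemma}\label{lemthree}
If $d=3$ and $e_1,e_2,e_3\ge2$, then $\dim\cM(\e)\ge\rho(\e)+1$.
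\end{lemma}

\begin{proof}
Let $\sigma:\N^2\to\{0,1\}$ vanish exactly at $(1,0)$ and $(1,1)$. Define $\Phi$ on $\N^2$ by $\Phi(0,z)=\Phi(1,z)=0$ and
\[
\Phi(y+2,z)-\Phi(y+1,z)-\Phi(y+1,z+1)+\Phi(y,z+1)=\sigma(y,z).
\]
The function $f(\x)=\Phi(x_1+x_2,x_3)$ satisfies
\[
\partial_{13}f=\partial_{23}f,\qquad\partial_{12}f(\x)-\partial_{13}f(\x)=\sigma(x_1+x_2,x_3).
\]
So the three numbers \eqref{eqtie} for $f$ are equal at the four sites $\bu_1,\bu_2,\one-\bu_1,\one-\bu_2$. At every other site, $\partial_{12}f$ is larger than the other two.

Let $\chi$ be the characteristic function of the point $\one$. At the sites $\bu_k$ and $\one-\bu_k$ we have $\partial_{ij}\chi-1=\partial_{ik}\chi=\partial_{jk}\chi$, where $\{i,j,k\}=\{1,2,3\}$. At every other site the three numbers \eqref{eqtie} for $\chi$ are equal.

Let $\nu=f+\chi+L\psi$, with $\psi$ as in \eqref{eqq} and $L$ so large that $\nu$ satisfies all the linear conditions strictly. At each site, two of the numbers \eqref{eqtie} for $\nu$ are equal and the third is strictly larger. Let $W$ be the subspace defined by these $e_1e_2e_3$ equalities. Then $\cM(\e)$ contains a neighborhood of $\nu$ in $W$.

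At the sites $\bu_k$ and $\one-\bu_k$ the equality is $\partial_{ik}=\partial_{jk}$, for $k=1,2,3$. By the second identity in \eqref{eqsyz}, these six equations are linearly dependent. Hence \eqref{eqcount} gives $\dim W\ge\rho(\e)+1$.
\end{proof}

The excess of dimension survives when a branch is split in two.

\begin{lemma}\label{lemsplit}
Let $\e=(a+b,e_2,\ldots,e_d)$ and $\e'=(a,b,e_2,\ldots,e_d)$, with $a,b\geq1$. Then
\[
\dim\cM(\e')-\rho(\e')\ge\dim\cM(\e)-\rho(\e).
\]
\end{lemma}

\begin{proof}
Let $\pi:\Z^{d+1}\to\Z^d$ add the first two coordinates. For $\nu\in\cM(\e)$ and $F\in\cM(a,b)$, we claim that $\nu(\pi(\x))+F(x_1,x_2)$ belongs to $\cM(\e')$. We check \eqref{eqM} in two cases. In doing so we note that, for $F$, every index other than $1$ and $2$ acts as the index $0$.

\textbf{Case 1:} one of the pairs $\{i,j\}$, $\{k,l\}$ contains neither $1$ nor $2$. Then the two sums on the right of \eqref{eqM} are equal for $F$. They are at most the left side, either trivially or by a linear condition for $F$. Since $\nu\circ\pi$ satisfies \eqref{eqM} by Lemma \ref{lempull}, so does the sum of the two functions.

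\textbf{Case 2:} up to symmetry, $i=1$ and $k=2$. For $\nu\circ\pi$, the second sum on the right equals the left side. For $F$ the same is true, unless $j=1$ or $l=2$. If $j=1$ or $l=2$, the second sum for $F$ is at most the left side by a linear condition. This proves the claim.

For two branches there are no tie conditions, so $\cM(a,b)$ contains a neighborhood of $\psi$ and has dimension $(a+1)(b+1)$. If $\nu\circ\pi+F=0$, then $F$ depends only on $x_1+x_2$, and it determines $\nu$. So the linear map $(\nu,F)\mapsto\nu\circ\pi+F$ has a kernel of dimension at most $a+b+1$. It follows that $\dim\cM(\e')\ge\dim\cM(\e)+ab$. Finally, $\rho(\e')=\rho(\e)+ab$.
\end{proof}

It remains to treat the vectors that are not threefold singular.

\begin{prop}\label{propsmall}
If $d\le2$, or if $\e$ is in the list \eqref{eqlist}, then $\dim\cM(\e)\le\rho(\e)$.
\end{prop}

\begin{proof}
If $d\le2$, then $|B(\e)|=\rho(\e)$. For $d\geq3$, choose at each site an equality between two of the numbers \eqref{eqtie}, and let $W$ be the subspace defined by these equalities. The finitely many subspaces of this form cover $\cM(\e)$. So it is enough to prove that $\dim W\le\rho(\e)$.

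\textbf{Case 1:} $\e=(a,b,1)$. By \eqref{eqcount}, we have to show that the equations are independent. All the sites have $x_3=0$. So a linear relation has the form $Q_1P_1+Q_2P_2+Q_3P_3=0$, where the $Q_k\in\R[X_1,X_2]$ have no monomials in common. By \eqref{eqsyz},
\[
(Q_1-Q_3)P_1+(Q_2-Q_3)P_2=0 .
\]
The polynomials $P_1$ and $P_2$ are coprime and both involve $X_3$. Hence $Q_1=Q_2=Q_3$, and all three are zero.

For the other two cases we write $\e=(1,\ldots,1,a)$, with $r=d-1$ entries equal to $1$ before the last one. Let $f$ and $f'$ be the restrictions of $\nu\in W$ to two consecutive layers $x_d=z$ and $x_d=z+1$. We view them as functions of a subset of $\{1,\ldots,r\}$, and we denote unions by juxtaposition. For each set $Y$ and distinct $i,j\notin Y$, the equations of $W$ identify two of the sums
\[
f'(Y)+f(Yij),\qquad f'(Yi)+f(Yj),\qquad f'(Yj)+f(Yi).
\]
We join by an edge the corresponding two sets among $Y$, $Yi$, $Yj$. Then $f'$ is determined by $f$ and by one value on each connected component of the resulting graph.

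The \emph{level} of a component is the least cardinality of its members, and a member of that cardinality is a \emph{bottom}. If $Yi$ and $Yj$ are both bottoms, neither of them is joined to $Y$. Therefore
\begin{equation}\label{eqbottom}
\text{two bottoms of the form $Yi$ and $Yj$ are in the same component.}
\end{equation}

\textbf{Case 2:} $r=3$. Any two distinct sets of the same cardinality have the form $Yi$, $Yj$. By \eqref{eqbottom} there is at most one component of each level, so there are at most four. By Case 1, the layer $x_d=0$ varies in a space of dimension at most $7$. Hence $\dim W\le7+4a=\rho(\e)$.

\textbf{Case 3:} $r=4$ and $a=1$. Here $\rho(\e)=16$. By Case 2, $f$ varies in a space of dimension at most $11$. So we are done if there are at most five components.

By \eqref{eqbottom}, there is at most one component of each of the levels $0,1,3,4$, and bottoms of different components of level $2$ are complementary. So there are at most six components. Suppose that there are six. After renumbering, $12$ and $34$ are bottoms of different components, and each is the only set of cardinality two in its component.

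Let $i\in\{1,2\}$ and $j\in\{3,4\}$. Among the sets $i$, $12$, $ij$, the edge must join $i$ and $ij$. Among $j$, $34$, $ij$, it must join $j$ and $ij$. Thus
\[
f'(ij)=f'(i)+f(12j)-f(12)=f'(j)+f(i34)-f(34).
\]
In particular all the singletons are in one component. This is the component of level $1$, so it does not contain $\emptyset$. Hence among $\emptyset$, $i$, $j$ the edge joins $i$ and $j$, which gives $f'(i)-f'(j)=f(i)-f(j)$. Eliminating $f'$, we obtain
\[
f(i34)-f(12j)=f(i)-f(j)+f(34)-f(12).
\]
So the four values of $f$ on the sets of cardinality three are determined by one of them and by the values on smaller sets.

Next, view the six numbers $\partial_{ij}f(\emptyset)$ as the edges of the complete graph on four vertices. The equations of $W$ identify two edges in each triangle. We claim that this leaves at most three classes of edges. Four edges in different classes contain no triangle, so they form a cycle of length four. A diagonal of this cycle would then belong to two of their classes, which is impossible.

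Counting by cardinality, $f$ varies in a space of dimension at most $1+4+3+1+1=10$. Hence $\dim W\le10+6=16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
A threefold singular vector is obtained from a vector with three entries, all at least $2$, by repeatedly splitting an entry in two and reordering. By Lemmas \ref{lemthree} and \ref{lemsplit}, it satisfies $\dim\cM(\e)\ge\rho(\e)+1$. For all other vectors, Proposition \ref{propsmall} gives $\dim\cM(\e)=\rho(\e)$. We conclude by Theorems \ref{thmgood} and \ref{thmvalue}.
\end{proof}

For large $\e$ the two exponents are far apart. The choice of a residue class in the next proof is due to Graham and Sloane \cite{GS}.

\begin{prop}\label{propsparse}
We have $\dim\cK(\e)\ge\frac{1}{d+1}\prod_{j}(e_j+1)-d-1$.
\end{prop}

\begin{proof}
Divide $B(\e)$ into classes according to the residue of $\sum_jjx_j$ modulo $d+1$, and let $T$ be a largest class. No two points of $T$ differ by $\bu_i-\bu_j$ with $0\le i<j\le d$. So, in each tie condition, at most one of the three sums involves points of $T$. Hence $\psi+\xi$ is $\Mn$-convex for every small function $\xi\ge0$ supported on $T$, and $\dim\cM(\e)\ge|T|$.
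\end{proof}

\begin{ex}
For $\e=(2,2,2)$, and also for six smooth branches, the number of value semigroups of genus at most $g$ has order $g^{15}$, while that of good semigroups has order at least $g^{16}$. For $\e=(m,m,m)$ the first exponent is $3m^2+3m-3$, and the second is at least $(m+1)^3/4-4$.
\end{ex}

\section{Counting by the genus alone}

In this section the multiplicity vector is no longer fixed. Let $G^d(g)$ be the number of local good semigroups in $\N^d$ of genus exactly $g$. Let $V^d_{\K}(g)$ be the number of those that are value semigroups of algebroid curves over the infinite field $\K$.

\begin{theorem}\label{thmgenus}
For every $d\ge4$ there is $c>0$, independent of $\K$, such that for all large $g$
\[
V^d_{\K}(g)\le\exp(-c\,g^{d-1})\,G^d(g).
\]
\end{theorem}

Before the proof, we bound the two numbers separately.

\begin{lemma}\label{lemmany}
Let $d\geq2$ and $n=\lfloor g/2d\rfloor\ge2$. Then $\log_2G^d(g)\ge\frac1d\binom{n+d-1}{d-1}$.
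\end{lemma}

\begin{proof}
Divide $\{\al\in\N^d:|\al|=n\}$ into classes according to the residue of $\sum_jj\alpha_j$ modulo $d$. Let $T$ be any subset of a largest class. On the box $B(n\one)$ put $\varphi(\al)=\min(|\al|,n)-\chi_T(\al)$, where $\chi_T$ is the characteristic function of $T$. The increments of $\varphi$ are $0$ or $1$. We claim that, for $i\ne j$,
\[
\varphi(\al+\bu_i)+\varphi(\al+\bu_j)\ge\varphi(\al)+\varphi(\al+\bu_i+\bu_j).
\]
This holds for $T=\emptyset$, and the set $T$ affects the left side only if $|\al|=n-1$. In that case the inequality is strict for $T=\emptyset$, and $T$ contains at most one of $\al+\bu_i$ and $\al+\bu_j$. This proves the claim.

It follows that
\[
h(\al)=\varphi(\al^+\wedge n\one)+|(\al-n\one)^+|
\]
is admissible. The corresponding good set $E$ contains $\zero$ and $n\one+\N^d$, and it has genus $(d-1)n$. Since $g\geq2dn$, we can fix $\e\ge n\one$ with $|\e|=g+1-(d-1)n$. By Lemma \ref{lemshift} with $N=1$, the set $\{\zero\}\cup(\e+E)$ is a local good semigroup of genus $g$. Different sets $T$ give different semigroups.
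\end{proof}

The zero pattern of a list of polynomials at a point records which of them vanish there. R\'onyai, Babai and Ganapathy \cite{RBG} proved that $m$ polynomials of degree at most $\delta$ in $N$ variables, over any field, have at most $\binom{m\delta+N}{N}$ zero patterns.

\begin{lemma}\label{lemfew}
For $g\ge1$ we have $V^d_{\K}(g)\le\big(3g^2(2g+1)^d+1\big)^{(4d+1)g^2}$.
\end{lemma}

\begin{proof}
Let $R$ be an algebroid curve with $\dim_\K\Rb/R=g$. The elements of $R$ supported on the $j$-th branch form a subspace of codimension at most $g$ in $\K[[t_j]]$, closed under multiplication. Their orders, together with $0$, form a numerical semigroup with at most $g$ gaps, which contains all the integers from $2g$ on. Hence $t^{2g\one}\Rb\subseteq R$, and $v(R)$ is determined by the values of $h_R$ on $B(2g\one)$.

The image of $R$ in $\Rb/t^{2g\one}\Rb$ is the kernel of a $g\times2dg$ matrix $H$ of rank $g$, with columns indexed by the monomials $t_j^i$, $0\le i<2g$. For $\al\in B(2g\one)$, let $H_{\al}$ be obtained from $H$ by setting to zero the columns with $i<\alpha_j$. Then
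\[
h_R(\al)=|\al|-g+\rk H_{\al}.
\]

Since $\K$ is infinite, there are matrices $U$ and $U'$, of sizes $g\times g$ and $2dg\times g$, with the following property. For all $\al\in B(2g\one)$ and $1\le r\le g$, the leading $r\times r$ minor of $UH_{\al}U'$ is nonzero exactly when $\rk H_{\al}\ge r$. These minors are $g(2g+1)^d$ polynomials of degree at most $3g$ in the $(4d+1)g^2$ entries of $H$, $U$ and $U'$. Their zero pattern determines $v(R)$. The bound follows, since $\binom{m\delta+N}{N}\le(m\delta+1)^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgenus}]
By Lemma \ref{lemmany}, $\log G^d(g)\ge c'g^{d-1}$ for some $c'>0$ and all large $g$. By Lemma \ref{lemfew}, $\log V^d_{\K}(g)=O(g^2\log g)$. Since $d-1\geq3$, any $c<c'$ works.
\end{proof}

\begin{oss}\label{remopen}
Three questions remain open here. When $\e$ is not threefold singular, and in particular for two branches, we have shown that the proportion of value semigroups stays bounded away from $0$, but we have not determined when it tends to $1$. When $\e$ is threefold singular, we do not know the exact dimension of $\cK(\e)$. Finally, Theorem \ref{thmgenus} does not cover $d=2$ and $d=3$.
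\end{oss}

\end{document}
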